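\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^{-}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title[Fully nonlinear porous medium and fast diffusion equations]{Boundary regularity and extinction for fully nonlinear porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equations $u_t=F(D^2(|u|^{m-1}u))$ with zero Dirichlet data, for all $m>0$. We prove that $|u|^{m-1}u$ divided by the distance to the boundary is H\"older continuous up to the boundary for every bounded solution, with no sign or nondegeneracy assumption. This appears to be new even for the Laplacian. For concave or convex $F$ we deduce classical boundary regularity, with the optimal exponent $2+1/m$ when $F$ is smooth. For nonnegative solutions it holds until extinction if $m<1$, and after a pointwise arrival time if $m>1$. We then show that a unique extinction profile exists when $F$ is also homogeneous and $m$ is close to $1$. In contrast, for every $m\in(0,1)$ there are convex operators arbitrarily close to the Laplacian with solutions that rotate infinitely many times before they vanish.
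\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the fully nonlinear porous medium ($m>1$) and fast diffusion ($0<m<1$) equations $u_t=F(D^2u^m)$ in a bounded domain $\Omega\subset\R^n$. With
\[
v=|u|^{m-1}u,\qquad p=1/m,\qquad \beta(s)=|s|^{p-1}s,
\]
the Cauchy--Dirichlet problem becomes
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\partial_t\beta(v)&=F(D^2v)&&\text{in }\Omega\times(0,\infty)\\
v&=v_0&&\text{in }\Omega\times\{t=0\}\\
v&=0&&\text{on }\partial\Omega\times[0,\infty).
\end{aligned}\right.
\end{equation}
The operator $F$ is uniformly elliptic. The hypotheses (F1)--(F3) and the notion of solution are given in Section~\ref{sec:pre}. Throughout,
\[
d(x)=\operatorname{dist}(x,\partial\Omega)\qquad\text{and}\qquad w=v/d .
\]

For $F=\Delta$ and $v\ge0$, the problem has a long history. When $m<1$, Berryman and Holland \cite{BH80} showed that solutions approach separable ones at the extinction time, assuming a boundary regularity that they left open. For $m>(n-2)_+/(n+2)$, the global Harnack principle was proved in \cite{DKV91} and convergence to a single profile in \cite{FS00,BGV12}. Jin and Xiong \cite{JX23,JX22} settled the regularity question. When $m>1$, Jin, Ros-Oton and Xiong \cite{JRX24} obtained the optimal regularity after the waiting time of Aronson and Peletier \cite{AP81}. Negative exponents are treated in \cite{JTXZ26}.

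Much less is known for nonlinear $F$. The large time behavior for $m\ge1$ was studied in \cite{KL13}. With \eqref{eq:main} as their motivation, Lee and Yun \cite{LY25} developed the boundary theory of the model equation $z_t-x_n^{\gamma}F(D^2z,x,t)=f$, where $\gamma=1-p$. Yun \cite{Yun24} used it to prove global $C^{2,\alpha}$-estimates for \eqref{eq:main} when $m>1$ and $v_0$ is comparable to $d$. We know of no corresponding result for $m<1$.

All these regularity theorems start from a bound $cd\le v\le Cd$, which turns the degeneracy into a fixed weight. That bound fails if $v$ changes sign. For $m>1$ it also fails until the free boundary has reached all of $\partial\Omega$. Our first theorem dispenses with it, and extends Krylov's boundary estimate \cite{Kry83} to the nonlinear equation itself. It holds in the class $S_p$ of functions satisfying
\[
\Mm(D^2v)\le\partial_t\beta(v)\le\Mp(D^2v),
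\]
so it requires neither convexity of the operator nor regularity in $(x,t)$.

\begin{theorem}[Boundary H\"older gradient estimate]\label{thm:A}
Let $m>0$, $\partial\Omega\in C^2$, $y\in\partial\Omega$, and $U_r=(\Omega\cap B_r(y))\times(-r,0]$. Suppose that $v\in C(\overline{U_1})$ belongs to $S_p$ in $U_1$, vanishes on $\partial\Omega$, and satisfies $|v|\le M$. Then
\[
\|v/d\|_{C^{\alpha}(\overline{U_{1/2}})}\le C,
\]
where $\alpha\in(0,1)$ depends only on $n$, $\lambda$, $\Lambda$, and $m$, and $C$ depends also on $M$ and $\Omega$.
\end{theorem}

Thus $v$ is $C^{1,\alpha}$ at every lateral boundary point, and the flux $\partial_\nu v=w|_{\partial\Omega}$ is H\"older continuous. To our knowledge this is new even for $F=\Delta$, both for sign-changing solutions and for nonnegative solutions before the waiting time.

\begin{remark}\label{rmk:tw}
For $m>1$, the traveling wave $v=((1-p)(x_n+t)_+)^{1/(1-p)}$ solves $\partial_t\beta(v)=\Delta v$ and vanishes on $\{x_n=0\}$ for $t\le0$. At $t=0$ we have $w=cx_n^{1/(m-1)}$. Hence $\alpha\le1/(m-1)$, and no $C^2$-estimate holds for all solutions when $m>2$.
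\end{remark}

\begin{remark}
Let $F=\Delta$, and let $v$ be a sign-changing solution of \eqref{eq:main}. Suppose that its usual rescaling, $t^{m/(m-1)}v$ as $t\to\infty$ or $(T-t)^{-m/(1-m)}v$ at the extinction time $T$, is bounded and converges in $L^1$ to a profile $W$. By Theorem~\ref{thm:A} and scaling, the convergence is uniform after division by $d$. In particular, if $W>0$, then $v$ is eventually positive in all of $\Omega$.
\end{remark}

Our second theorem says that a vanishing flux is the only obstruction to higher regularity.

\begin{theorem}[Optimal boundary regularity]\label{thm:B}
Let $m>0$, $\partial\Omega\in C^3$, and let $F$ satisfy \textup{(F1)} and \textup{(F2)}. Let $v$ solve $\partial_t\beta(v)=F(D^2v)$ near $(y,t_0)\in\partial\Omega\times\R$, with $v=0$ on $\partial\Omega$ and $\partial_\nu v(y,t_0)\ne0$. Then the following hold in a neighborhood of $(y,t_0)$, up to the boundary.
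\begin{enumerate}[label=\textup{(\roman*)}]
\item $v_t/d$ and $D^2v$ are H\"older continuous.
\item If $\partial\Omega$ is smooth and $F$ is smooth near $D^2v(y,t_0)$, then $\partial_t^kv(\cdot,t)\in C^{2+1/m}$ for all $k\ge0$. If $1/m$ is an integer, then $v$ is smooth.
\end{enumerate}
\end{theorem}

Since $F(D^2v)=d^p\,\partial_t\beta(w)$, a noninteger exponent $2+1/m$ cannot be improved at any point where $\partial_t\partial_\nu v\ne0$.

The next theorem determines where the flux of a nonnegative solution vanishes. By a \emph{global solution} we mean a function $v\in C(\overline\Omega\times[0,\infty))$ in $S_p$ with $v\ge0$, $v(\cdot,0)\not\equiv0$, and $v=0$ on $\partial\Omega$. Under (F1) and (F2), problem \eqref{eq:main} has such a solution for every continuous $v_0\ge0$, $v_0\not\equiv0$, that vanishes on $\partial\Omega$ (Lemma~\ref{lem:exist}).

\begin{theorem}[The Cauchy--Dirichlet problem]\label{thm:C}
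Let $\partial\Omega\in C^2$ and let $v$ be a global solution.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m<1$, there is $T\in(0,\infty)$ such that $w>0$ on $\overline\Omega\times(0,T)$ and $v\equiv0$ for $t\ge T$.
\item If $m>1$, there is a bounded function $t^*:\overline\Omega\to[0,\infty)$ such that, for $t>0$, we have $w(x,t)>0$ if and only if $t>t^*(x)$. If $y\in\partial\Omega$, $0<t<t^*(y)$, and $|x-y|\le r_\Omega$, then
\[
v(x,t)\le C\left(\frac{|x-y|^2}{\min\{t,\,t^*(y)-t\}}\right)^{m/(m-1)}.
\]
\end{enumerate}
Here $r_\Omega>0$ depends only on $\Omega$, and $C$ only on $n$, $\lambda$, $\Lambda$, $m$, and $\Omega$.
\end{theorem}

Theorems~\ref{thm:B} and~\ref{thm:C} answer the regularity question of Berryman and Holland for concave or convex $F$: for every $m\in(0,1)$, the solution is classical in $\overline\Omega\times(0,T)$. For $m>1$, note that $2m/(m-1)>2+1/m$. Hence, for smooth $F$ and $\Omega$, the function $v(\cdot,t)$ is $C^{2+1/m}$ at a boundary point $y$ for every $t>0$ except possibly $t^*(y)$. Remark~\ref{rmk:tw} shows that this exception is necessary.

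We next turn to the behavior at extinction, where there is no energy functional to work with.

\begin{theorem}[Extinction]\label{thm:D}
Let $\partial\Omega\in C^2$, $m<1$, and let $v$ be a global solution with extinction time $T$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $m_*(n,\lambda,\Lambda)<1$ such that, if $m\ge m_*$, then for $t$ close to $T$,
\[
C^{-1}(T-t)^{\frac m{1-m}}d\le v(\cdot,t)\le C(T-t)^{\frac m{1-m}}d,\qquad C=C(n,\lambda,\Lambda,m,\Omega).
\]
\item Suppose that $\partial\Omega\in C^3$ and that $v$ solves \eqref{eq:main} with $F$ satisfying \textup{(F1)--(F3)}. There is $m_0(n,\lambda,\Lambda,\Omega)<1$ such that, if $m\ge m_0$, the problem
\[
-F(D^2W)=\tfrac1{1-m}W^{1/m}\ \text{ in }\Omega,\qquad W=0\ \text{ on }\partial\Omega
\]
has exactly one positive solution, and $(T-t)^{-m/(1-m)}v(\cdot,t)\to W$ as $t\to T$, both in $C^2(\overline\Omega)$ and uniformly in relative error.
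\end{enumerate}
\end{theorem}

Our value of $m_*$ is not optimal. The dependence of $m_0$ on $\Omega$, however, cannot be removed: the convergence theorem for the Laplacian is false for fully nonlinear operators.

\begin{theorem}[Rotating extinction]\label{thm:E}
For every $m\in(0,1)$ there are a round solid torus $\Omega\subset\R^3$ and a convex operator $F$ with the following properties. The operator satisfies \textup{(F1)--(F3)}, is smooth away from $0$, and can be chosen with $\lambda$ and $\Lambda$ arbitrarily close to $1$. Problem \eqref{eq:main} has a solution
\[
v(x,t)=(T-t)^{\frac m{1-m}}\,W\big(\mathcal R_{\omega\log(T-t)}\,x\big),\qquad t<T,
\]
where $\omega\neq0$, $\mathcal R_\theta$ is the rotation by $\theta$ about the axis of $\Omega$, and $W\in C^2(\overline\Omega)$ is comparable to $d$ and not axially symmetric. In particular, $v$ has no extinction profile.
\end{theorem}

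The main difficulty in Theorem~\ref{thm:A} is that the diffusivity $|v|^{1-p}$ vanishes or blows up on an unknown set, which may approach $\partial\Omega$ in an arbitrary way. We prove a dichotomy in the spirit of DiBenedetto and Friedman \cite{DF85}: either $\sup|w|$ drops by a fixed factor, or the zero set of $v$ is absent from a smaller cylinder. The second case requires passing from information in measure to a pointwise bound across the zero set. We do this by a first contact argument in a paraboloid whose vertex is selected with the maximal function (Lemma~\ref{lem:DG}). The same lemma yields the interior H\"older estimate that we need; for nonnegative solutions with $m>1$, such an estimate is due to Chang-Lara and Santos \cite{CS23}.

Several other ingredients are borrowed. Lemmas~\ref{lem:hopf} and~\ref{lem:lin} are variants of the linear estimates in \cite{LY25,Yun24}, and a similar strip barrier appears in \cite{JTXZ26}. Theorem~\ref{thm:B} uses the incremental quotients of \cite{CC95} in the time variable. Lemma~\ref{lem:harnack} uses the point selection of Krylov and Safonov, and Theorem~\ref{thm:D}(ii) uses Birkhoff's contraction in the projective metric \cite{Bir57}. Theorem~\ref{thm:E} is a bifurcation argument of the type in \cite{CR71,Dan01}.

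Section~\ref{sec:pre} collects definitions and known results. Theorem~\ref{thm:A} is proved in Section~\ref{sec:c1a}, Theorem~\ref{thm:B} in Section~\ref{sec:high}, Theorems~\ref{thm:C} and~\ref{thm:D} in Section~\ref{sec:CD}, and Theorem~\ref{thm:E} in Section~\ref{sec:rot}.

\section{Preliminaries}\label{sec:pre}
We write $\mathcal M^\pm$ for Pucci's extremal operators with constants $0<\lambda\le\Lambda$, and set
\[
C_r=B_r\times(-r^2,0],\qquad Q_r^+=(\Omega\cap B_r)\times(-r^{1+p},0].
\]
H\"older norms refer to the Euclidean distance in $(x,t)$, and the exponent $\alpha$ may decrease from line to line. For a space-time set $G$, $\partial_pG$ consists of the points of $\overline G$ that are not the top center of a cylinder contained in $G$.

We call $\Omega$ \emph{$\kappa$-flat} if $0\in\partial\Omega$ and the signed distance is $C^2$ in $B_2$ with $\|D^2d\|\le\kappa$. After a rotation, $|d-x_n|\le2\kappa$ in $B_2$. If $\partial\Omega\in C^2$ and $y\in\partial\Omega$, then $r^{-1}(\Omega-y)$ is $Cr$-flat for small $r$.

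A constant is \emph{universal} if it depends only on $n$, $\lambda$, $\Lambda$, and $p$. The constants in Section~\ref{sec:c1a} and in Lemmas~\ref{lem:vt} and~\ref{lem:exp}--\ref{lem:harnack} can be chosen uniformly for $p\in[1,2]$, within the range of $p$ allowed in each statement.

\subsection{Structure Hypotheses on the operator $F$}
We use the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item $F(0)=0$ and $\Mm(M-M')\le F(M)-F(M')\le\Mp(M-M')$ for all symmetric $M,M'$.
\item $F$ is concave or convex.
\item $F(sM)=sF(M)$ for all $s>0$.
\end{enumerate}

\subsection{Viscosity Solutions}
A function $\varphi$ \emph{touches $v$ from below} at $(x,t)$ if $\varphi\le v$ in some cylinder $B_r(x)\times(t-r,t]$, with equality at $(x,t)$.

\begin{definition}\label{def:sol}
A continuous function $v$ is a \emph{supersolution} of $\partial_t\beta(v)=F(D^2v)$ if:
\begin{enumerate}[label=(\alph*)]
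\item whenever $\varphi\in C^2$ touches $v$ from below at a point where $v\ne0$, we have $\beta'(v)\varphi_t\ge F(D^2\varphi)$ there;
\item no function $a\zeta^+-b\zeta^-$ with $a>b>0$ and $\zeta\in C^2$ touches $v$ from below at a point where $\zeta=0$ and $D\zeta\ne0$.
\end{enumerate}
It is a \emph{subsolution} if $-v$ is a supersolution for the operator $-F(-\,\cdot)$, and a \emph{solution} if it is both. We write $v\in S_p$ if $v$ is a supersolution for $\Mm$ and a subsolution for $\Mp$.
\end{definition}

Condition (b) says that the flux does not jump across the zero set. Without it, $(x_n)_+$ would be a solution in $\R^n$. Under (F1) every solution belongs to $S_p$. The class $S_p$ is invariant under $v\mapsto-v$ and under
\begin{equation}\label{eq:scale}
v\longmapsto h^{-1}v(x_0+rx,\ t_0+h^{p-1}r^2t),\qquad h,r>0 .
\end{equation}
If the time derivative in a Pucci inequality is multiplied by a function lying between two positive constants, we absorb that function into the ellipticity constants without comment.

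\subsection{Comparison Principle}
The following lemma lets barriers cross the zero set.

\begin{lemma}[Comparison with barriers]\label{lem:cp}
Let $G$ be bounded, and let $v\in C(\overline G)$, $v\ge-M$, be a supersolution for $\Mm$ in $G$. Given $K>0$ and $A>K(M^p+M)$, put
\[
\Psi(s)=\int_0^s\frac{d\sigma}{A+K(\beta(\sigma)+\sigma)} .
\]
Suppose that $\zeta\in C^2(G)\cap C(\overline G)$ satisfies
\begin{equation}\label{eq:strict}
D\zeta\ne0\quad\text{and}\quad\max\{\zeta_t,\,-\Mm(D^2\zeta)\}<\lambda K|D\zeta|^2\qquad\text{in }G.
\end{equation}
If $\zeta\le\Psi(v)$ on $\partial_pG$, then $\zeta\le\Psi(v)$ in $G$.
\end{lemma}

\begin{proof}
Suppose not, and let $\Psi_\delta=\Psi-\delta\Psi^+$. For small $\delta>0$, the maximum $c$ of $\zeta-\Psi_\delta(v)$ is attained at a point $X\notin\partial_pG$. Then $\Psi_\delta^{-1}(\zeta-c)$ touches $v$ from below at $X$. The function $\Psi_\delta^{-1}$ has slopes $A$ and $A/(1-\delta)$ to the left and right of $0$, so (b) shows that $v(X)\ne0$.

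Near $X$ the touching function is therefore $\Phi(\xi)$, where $\Phi=\Psi^{-1}$ and $\xi$ is $\zeta-c$ or $(\zeta-c)/(1-\delta)$. In both cases $\xi$ satisfies \eqref{eq:strict}. Since $\Phi''=K(\beta'(\Phi)+1)\Phi'$, condition (a) gives
\[
\beta'(v)\,\xi_t\ge\Mm(D^2\xi)+\lambda K(\beta'(v)+1)|D\xi|^2\quad\text{at }X,
\]
which contradicts \eqref{eq:strict}.
\end{proof}

\begin{remark}\label{rmk:class}
Conversely, the conclusion of Lemma~\ref{lem:cp} implies (b). Indeed, suppose that $a\zeta^+-b\zeta^-$ touches $v$ from below at $X_0$. Take $A=(a+b)/2$, then $K$ large, and then a small cylinder $G$. We have $\zeta\le\Psi(v)$ in $G$ with equality at $X_0$, so $\zeta-|X-X_0|^4+\ep$ violates the conclusion for small $\ep>0$.

It follows that Definition~\ref{def:sol} is stable under locally uniform limits and includes the usual notions of solution. It includes ordinary viscosity solutions for $p\ge1$, since then $\Phi\in C^2$. It includes limits of classical solutions of regularized equations, by the same computation with $\beta$ regularized. For $F=\Delta$ it includes continuous weak solutions, since $\Phi(\zeta)$ is locally a weak subsolution.
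\end{remark}

\subsection{Known Regularity Results}
The inequalities in the next two theorems are understood in the viscosity sense.

\begin{theorem}[\cite{Wan92a,IS13}]\label{thm:KS}
Let $f_0\ge0$ be a constant.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $D$ be connected, $D'\Subset D$, and $\tau,\eta>0$. If $z\ge0$, $z_t\ge\Mm(D^2z)-f_0$ in $D\times(-1,0]$, and $|\{z\ge\eta\}\cap(D'\times(-1+\tau,-3\tau))|\ge\eta$, then $z\ge c-Cf_0$ in $D'\times[-2\tau,0]$. The constants $c,C>0$ do not depend on $z$.
\item If $z\ge0$ and $z_t\le\Mp(D^2z)$ in $C_1$, then $z(0,0)\le C\|z\|_{L^1(C_1)}$.
\item If $\Mm(D^2z)-f_0\le z_t\le\Mp(D^2z)+f_0$ in $C_1$, then $\|z\|_{C^\alpha(C_{1/2})}\le C(\|z\|_{L^\infty}+f_0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Wan92b,CC95,SS14,GT01}]\label{thm:EK}
Let $F$ satisfy \textup{(F1)} and \textup{(F2)}, and let $\alpha>0$ be small.
\begin{enumerate}[label=\textup{(\roman*)}]
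\item If $z_t=b(x,t)F(D^2z)$ in $C_1$, where $b$ is H\"older continuous and bounded below by a positive constant, then $\|z_t\|_{C^\alpha(C_{1/2})}+\|D^2z\|_{C^\alpha(C_{1/2})}\le C\|z\|_{L^\infty}$.
\item If $\partial\Omega\in C^3$, $F(D^2z)=f$ in $\Omega\cap B_1$, and $z=0$ on $\partial\Omega\cap B_1$, then $\|z\|_{C^{2,\alpha}(\overline\Omega\cap B_{1/2})}\le C(\|z\|_{L^\infty}+\|f\|_{C^\alpha})$. If moreover $\partial\Omega$ is smooth, $F$ is smooth near the range of $D^2z$, and $f\in C^s$ with $s\notin\mathbb N$, then $z\in C^{2+s}$.
\end{enumerate}
\end{theorem}

\section{Boundary H\"older Gradient Estimates}\label{sec:c1a}
We begin with equations whose weight is fixed, and then turn to the class $S_p$.

\subsection{Hopf Principle and Lipschitz Estimate}
In the next two lemmas $\theta\in(0,1)$ is fixed with $\theta\le p$, and the constants may depend on it.

\begin{lemma}[Hopf principle]\label{lem:hopf}
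For every $\eta>0$ there are $\kappa,\delta,\rho\in(0,1/8)$ with the following property. Suppose that $\Omega$ is $\kappa$-flat and that $z\in C(\overline{Q_1^+})$ satisfies
\[
z\ge0,\qquad d^{p-1}z_t\ge\Mm(D^2z)-\kappa d^{\theta-1}\ \text{ in }Q_1^+,\qquad|\{z\ge\eta\}\cap Q_{1/2}^+|\ge\eta .
\]
Then $z\ge\delta d$ in $Q_\rho^+$.
\end{lemma}

\begin{proof}
Choose $\tau<1/8$ so that the part of $Q_{1/2}^+$ where $t\ge-3\tau$ or $d\le\tau$ has measure at most $\eta/2$. Let $\ep\in(0,\tau)$. The inequality is uniformly parabolic in $\{d>\ep/8\}$. By Theorem~\ref{thm:KS}(i), there is $c_1=c_1(\eta,\ep)>0$ such that
\[
z\ge c_1\quad\text{on }(\{d\ge\ep\}\cap\overline{B_{3/4}})\times[-2\tau,0],
\]
provided $\kappa$ is small in terms of $\eta$ and $\ep$.

Let $(x_0,t_0)\in Q_\tau^+$ with $d(x_0)<\ep$. In $G=(\{0<d<\ep\}\cap B_{3/4})\times(-2\tau,t_0]$ consider
\[
\varphi=d+d^{1+\theta}-\frac{2\ep}{\tau}\big(|x-x_0|^2+t_0-t\big).
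\]
We have $\varphi\le1$ where $d=\ep$, and $\varphi\le0$ on the rest of $\partial_pG$. Since $\theta\le p$,
\[
\Mm(D^2\varphi)-d^{p-1}\varphi_t\ge\big(\lambda\theta-C(\kappa+\ep/\tau)\big)d^{\theta-1}\ge\tfrac12\lambda\theta\,d^{\theta-1},
\]
if we fix $\ep$ small and then take $\kappa$ small. If also $\kappa<c_1\lambda\theta/2$, then $c_1\varphi$ is a strict subsolution. Hence $z(x_0,t_0)\ge c_1\varphi(x_0,t_0)\ge c_1d(x_0)$, and we may take $\rho=\tau$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\Omega$ be $1$-flat, and suppose that $z\in C(\overline{Q_1^+})$ satisfies $|z|\le d$ and
\[
\Mm(D^2z)-d^{\theta-1}\le d^{p-1}z_t\le\Mp(D^2z)+d^{\theta-1}\quad\text{in }Q_1^+ .
\]
Then $\|z/d\|_{C^\alpha(Q_{1/2}^+)}\le C$.
\end{lemma}

\begin{proof}
We first estimate the oscillation at a lateral boundary point, say the origin. Suppose that $a\le z/d\le a+\omega$ in $Q_r^+$, where $[a,a+\omega]\subset[-1,1]$. In the domain $r^{-1}\Omega$, the functions
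\[
z_1=\omega^{-1}\big(r^{-1}z(rx,r^{1+p}t)-ad\big),\qquad z_2=d-z_1
\]
are nonnegative and satisfy $d^{p-1}\partial_tz_i\ge\Mm(D^2z_i)-Cr^\theta\omega^{-1}d^{\theta-1}$. One of them is at least $d/2$ on half of $Q_{1/2}^+$. If $r^\theta/\omega$ is small, Lemma~\ref{lem:hopf} applies with a universal $\eta$. It shows that $z/d$ takes values in an interval of length $(1-\delta)\omega$ in $Q_{\rho r}^+$.

Decrease $\delta$ so that $1-\delta\ge\rho^\theta$. Then $r^\theta/\omega$ does not increase under iteration. Starting from $\omega=2$ and a small $r$, we obtain
\begin{equation}\label{eq:osc}
\osc_{(\Omega\cap B_s)\times(-s,0]}\ z/d\le Cs^\alpha .
\end{equation}

Now let $X$ and $Y$ be two points at a small distance $\ell$, and let $\gamma\in(0,1)$. If $d(X)\le\ell^\gamma$, we apply \eqref{eq:osc} at the nearest boundary point and at the later of the two times. This bounds the difference of the values of $z/d$ by $C\ell^{\gamma\alpha}$. Otherwise, the rescaled interior estimate of Theorem~\ref{thm:KS}(iii) bounds it by $Cd(X)^{-L}\ell^\alpha\le C\ell^{\alpha-L\gamma}$, where $L$ is universal. It remains to take $\gamma$ small.
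\end{proof}

\begin{lemma}[Lipschitz estimate]\label{lem:lip}
Let $\Omega$ be $\kappa$-flat with $\kappa\le1$. Let $v\in C(\overline{Q_1^+})$ belong to $S_p$, vanish on $\partial\Omega$, and satisfy $|v|\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|v|\le Cd$ in $Q_{1/2}^+$.
\item If $v\ge d/2-\ep$ in $Q_1^+$, where $\ep$ and $\kappa$ are universally small, then $v\ge d/3$ in $Q_{1/2}^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in Q_{1/2}^+$. Let $G=Q_1^+\cap\{t\le t_0\}$ and $q=|x-x_0|^2+t_0-t$. Then $q\ge1/4$ on the part of $\partial_pG$ that does not lie on $\partial\Omega$.

(i) The function $\zeta=-d-q/8$ has $|D\zeta|\ge5/8$, so it satisfies \eqref{eq:strict} for a universal $K$. Choose $A$ so large that $\Psi(-1)\ge-1/32$. Lemma~\ref{lem:cp} gives $\Psi(v(x_0,t_0))\ge-d(x_0)$, and hence $v(x_0,t_0)\ge-Ad(x_0)$. The same holds for $-v$.

(ii) Take $A=1$ and $K=1/10$, so that $5/6\le\Psi'\le5/4$ on $[-1,1]$. Then $\Psi(v)\ge\frac5{12}d-\frac54\ep$. The function $\zeta=\frac5{12}d-5\ep q$ thus lies below $\Psi(v)$ on $\partial_pG$, and it satisfies \eqref{eq:strict} when $\ep$ and $\kappa$ are small. Therefore $\Psi(v(x_0,t_0))\ge\frac5{12}d(x_0)$, which gives the claim.
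\end{proof}

\subsection{From measure to pointwise estimates}
The equation may be degenerate or singular on the exceptional set in the following lemma, so the local maximum principle does not apply directly.

\begin{lemma}\label{lem:DG}
There is a universal $\ep_0>0$ with the following property. If $v\ge-2$ is a supersolution for $\Mm$ in $C_1$ and the set $E=\{v<1\}\cap C_1$ has measure at most $\ep_0$, then $v(0,0)\ge3/4$.
\end{lemma}

\begin{proof}
By the weak type inequality for the parabolic maximal function, there is a point $(y,s)\in B_{1/8}\times(-\frac1{32},-\frac1{64})$ such that
\begin{equation}\label{eq:max}
\big|E\cap\big(B_R(y)\times(s-R^2,s+R^2)\big)\big|\le C\ep_0R^{n+2}\qquad\text{for all }R>0 .
\end{equation}
Since $v$ is continuous, $v(y,s)\ge1$ if $\ep_0$ is small. The paraboloid $P=\{|x-y|^2\le t-s,\ t\le0\}$ contains $(0,0)$.

Suppose that $v(0,0)<3/4$. Then there is a first time $t_1>s$ at which $v=3/4$ at some point $(x_1,t_1)\in P$. Apply \eqref{eq:scale} with $h=1$ and $r=\sqrt{t_1-s}$. We may then assume that $(y,s)=(0,0)$, $t_1=1$, and $|x_1|\le1$, that $v\ge-2$ is defined in $\overline{B_2}\times[0,1]$, and that
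\[
v\ge3/4\quad\text{in }\{|x|^2\le t\le1\}.
\]
The estimate \eqref{eq:max} is unchanged.

In $G=\{t<|x|^2<4,\ 1/2<t\le1\}$ consider
\[
\zeta=\Psi(3/4)-(|x|^2-t)-4(1-t)^2 .
\]
We have $|D\zeta|^2\ge2$, $\zeta_t\le5$, and $D^2\zeta=-2I$, so \eqref{eq:strict} holds for a universal $K$. Choose $A$ so large that $\Psi(3/4)-\Psi(-2)\le1$. Then $\zeta\le\Psi(v)$ on $\partial_pG$, and hence in $G$. It follows that $v\ge1/2$ at all points with $1/2\le t\le1$ and
\[
|x|^2-t+4(1-t)^2\le\Psi(3/4)-\Psi(1/2).
\]
These points include the cylinder $(x_1,1)+C_c$, for a universal $c>0$.

In that cylinder $(1-v)^+$ is a subsolution of a uniformly parabolic Pucci equation. It is bounded by $1/2$ and vanishes outside $E$. Theorem~\ref{thm:KS}(ii) and \eqref{eq:max} give $1/4=1-v(x_1,1)\le C\ep_0$, which is false for small $\ep_0$.
\end{proof}

\begin{lemma}[Interior estimate]\label{lem:int}
If $v\in S_p$ and $|v|\le1$ in $C_1$, then $\|v\|_{C^\alpha(C_{1/2})}\le C$.
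\end{lemma}

\begin{proof}
If $|\{v<1/2\}\cap C_{1/2}|\le\eta$ with $\eta$ universally small, then Lemma~\ref{lem:DG}, rescaled with $h=1/2$ and $r=1/8$, gives $v\ge3/8$ in $C_{1/4}$. Otherwise we apply Theorem~\ref{thm:KS}(i) to $\min\{1-v,1/2\}$, which is a supersolution of a uniformly parabolic Pucci equation. This gives $v\le1-\delta$ in $C_\rho$. The same reasoning applies to $-v$. Hence either $|v|\ge3/8$ in $C_{1/4}$, or $|v|\le1-\delta$ in $C_\rho$.

In the first case Theorem~\ref{thm:KS}(iii) applies in $C_{1/4}$. In the second case we rescale with $h=1-\delta$ and a universal small $r$, and repeat. The oscillation thus decays geometrically along cylinders whose radii and heights decrease at most geometrically. The same argument applies at every point of $C_{1/2}$.
\end{proof}

\subsection{Boundary estimate for functions in $S_p$}

\begin{lemma}[Dichotomy]\label{lem:alt}
There are universal $\kappa,\delta,\rho>0$ with the following property. If $\Omega$ is $\kappa$-flat and $v\in C(\overline{Q_1^+})$ belongs to $S_p$ with $|v|\le d$, then either
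\[
|v|\le(1-\delta)d\ \text{ in }Q_\rho^+,
\]
or one of the functions $\pm v$ is at least $d/3$ in $Q_{1/8}^+$.
\end{lemma}

\begin{proof}
Let $\ep$ be as in Lemma~\ref{lem:lip}(ii), let $\ep_1=\ep/6$, and let $\eta\le\ep_1/8$ be small.

Suppose first that $|\{d-v\ge\eta\}\cap Q_{1/2}^+|\le\eta$. Given $(x,t)\in Q_{1/4}^+$ with $d(x)\ge\ep_1$, put $r=d(x)/8$ and $h=3d(x)/4$. The cylinder $B_r(x)\times(t-h^{p-1}r^2,t]$ lies in $Q_{1/2}^+$. In it $v\ge-2h$ everywhere, and $v\ge h$ outside a set of measure $\eta$. If $\eta$ is universally small, Lemma~\ref{lem:DG} gives $v(x,t)\ge3h/4\ge d(x)/2$. At points where $d<\ep_1$ we simply use $v\ge-d$. Thus $v\ge d/2-3\ep_1/2$ in $Q_{1/4}^+$. Lemma~\ref{lem:lip}(ii), applied to $4v(x/4,4^{-1-p}t)$, yields $v\ge d/3$ in $Q_{1/8}^+$.

Suppose now that the measure exceeds $\eta$, and let $z=\min\{d-v,d/2\}\ge0$. Where $z<d/2$ we have $d/2<v\le d$, so $\beta'(v)$ is comparable to $d^{p-1}$. Since also $\|D^2d\|\le\kappa$, we get
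\[
d^{p-1}z_t\ge\Mm(D^2z)-C\kappa\quad\text{in }Q_1^+,
\]
with new universal ellipticity constants. Moreover, $d-v\ge\eta$ implies $d\ge\eta/2$ and hence $z\ge\eta/4$. For small $\kappa$, Lemma~\ref{lem:hopf} gives $z\ge\delta d$ in $Q_\rho^+$, so $v\le(1-\delta)d$ there.

Applying the same argument to $-v$ completes the proof.
\end{proof}

We can now prove the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a lateral boundary point of $\overline{U_{3/4}}$. By \eqref{eq:scale} and Lemma~\ref{lem:lip}(i), we may move it to the origin and assume that $\Omega$ is $\kappa$-flat and $|v|\le d$ in $Q_1^+$. Only this step depends on $M$ and $\Omega$.

Choose $r\le\rho$ so that $\sigma\coloneqq(1-\delta)^{p-1}r^{1+p}\le\rho^{1+p}$, and define
\[
v_k(x,t)=\frac{v(r^kx,\sigma^kt)}{(1-\delta)^kr^k},\qquad x\in r^{-k}\Omega .
\]
If $v_k$ satisfies the first alternative of Lemma~\ref{lem:alt}, then $v_{k+1}$ satisfies the hypotheses of that lemma. Let $k\le\infty$ be the first index at which the first alternative fails. If $k<\infty$, then $d/3\le|v_k|\le d$ in $Q_{1/8}^+$. So $\beta'(v_k)$ is comparable to $d^{p-1}$ there, and Lemma~\ref{lem:lin} bounds $v_k/d$ in $C^\alpha(Q_{1/16}^+)$.

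With $q=\min\{r,\sigma\}$, we conclude that
\[
\osc_{(\Omega\cap B_{q^j})\times(-q^j,0]}v/d\le
\begin{cases}2(1-\delta)^j&\text{if }j\le k,\\ C(1-\delta)^kq^{\alpha(j-k)}&\text{if }j>k.\end{cases}
\]
Thus $v/d$ satisfies \eqref{eq:osc} with a universal exponent. We combine this with Lemma~\ref{lem:int} exactly as in the last paragraph of the proof of Lemma~\ref{lem:lin}.
\end{proof}

\section{Higher Boundary Regularity}\label{sec:high}
In this section $\mathcal U$ is a relatively open subset of $\overline\Omega\times\R$, and $v$ is a solution in $\mathcal U$ that vanishes on $\partial\Omega$ and satisfies $c_0\le w\le c_0^{-1}$. All estimates are local in $\mathcal U$. We write
\[
f^h(x,t)=f(x,t+h),\qquad\delta_h^\sigma f=|h|^{-\sigma}(f^h-f).
\]
Recall that a bounded function of $t$ whose second differences are $O(|h|^s)$, with $s\in(0,2)\setminus\{1\}$, is of class $C^s$; cf.\ \cite[Lemma 5.6]{CC95}.

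\begin{lemma}\label{lem:vt}
Let $\partial\Omega\in C^3$, and let $F$ satisfy \textup{(F1)} and \textup{(F2)}. Then $w_t$ and $D^2v$ are H\"older continuous on compact subsets of $\mathcal U$, with bounds that do not depend on $v$.
\end{lemma}

\begin{proof}
Interior points are covered by Theorems~\ref{thm:KS}(iii) and~\ref{thm:EK}(i), so we work near $\partial\Omega$. By Theorem~\ref{thm:A}, $w\in C^\theta$ for some $\theta<\min\{1,p\}$.

Given $(x_0,t_0)$, let $\varrho=d(x_0)$ and $\tilde v=\varrho^{-1}v(x_0+\varrho x,t_0+\varrho^{1+p}t)$. In $C_{1/2}$ we have
\[
\tilde v_t=b\,\widetilde F(D^2\tilde v),\qquad\widetilde F(M)=\varrho F(M/\varrho),\qquad b=1/\beta'(\tilde v),
\]
where $b$ is uniformly H\"older continuous and bounded below. Since $v=wd$, the function $\tilde v$ differs from an affine function of $x$ by $O(\varrho^\theta)$. Applying Theorem~\ref{thm:EK}(i) to this difference gives
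\begin{equation}\label{eq:vt}
|v_t|\le Cd^{\theta-p}.
\end{equation}

Suppose that $\delta_h^\sigma w$ is bounded uniformly in $h$ for some $\sigma\in(0,1]$. This holds for $\sigma=\theta$. Then $Z=\delta_h^\sigma v$ satisfies $|Z|\le Cd$. For some uniformly elliptic matrix $(a_{ij})$, \eqref{eq:vt} gives
\[
\beta'(v)Z_t-a_{ij}D_{ij}Z=-\big(\delta_h^\sigma\beta'(v)\big)\,v_t^h=O(d^{p-1}d^{\theta-p})=O(d^{\theta-1}).
\]
By Lemma~\ref{lem:lin}, $\delta_h^\sigma w$ is bounded in $C^{\alpha_0}$, with $\alpha_0>0$ independent of $\sigma$ and $h$. So the second differences of $w$ in $t$ are $O(|h|^{\sigma+\alpha_0})$. After finitely many steps we may take $\sigma=1$, and letting $h\to0$ gives $w_t\in C^{\alpha_0}$.

The right-hand side of
\begin{equation}\label{eq:ell}
F(D^2v)=d^p\,\partial_t(w^p)
\end{equation}
is now H\"older continuous. By Theorem~\ref{thm:EK}(ii), $v(\cdot,t)$ is bounded in $C^{2,\alpha}$. Interpolation gives the H\"older continuity of $D^2v$ in $t$.
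\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After changing the sign of $v$ if necessary, Theorem~\ref{thm:A} provides a neighborhood $\mathcal U$ as above. So (i) is Lemma~\ref{lem:vt}. For (ii), shrink $\mathcal U$ so that $d$ is smooth in it and $D^2v$ takes values in a ball on which $F$ is smooth. Then $v$ is smooth off $\partial\Omega$.

\emph{Regularity in time.} Let $s^*>1$ be the supremum of those $s$ for which $w$ is $C^s$ in $t$, locally uniformly in $x$. Suppose that $s^*<\infty$. Choose the integer $k\ge1$ with $k<s^*\le k+1$, and let $0<\sigma<s^*-k$. Interpolating with the H\"older continuity of $w$ in $x$, we see that $\partial_t^jw$ and $\delta_h^\sigma\partial_t^jw$ are bounded in $C^\alpha$ for $j\le k$ and some $\alpha>0$.

Differentiating \eqref{eq:ell} $j\ge1$ times in $t$ gives
\begin{equation}\label{eq:ellj}
F_{il}(D^2v)\,D_{il}\partial_t^jv=d^p\,\partial_t^{j+1}(w^p)+R_j,
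\end{equation}
where $R_j$ is a smooth function of $D^2v,\dots,D^2\partial_t^{j-1}v$. Apply $\delta_h^\sigma$ to \eqref{eq:ell} and \eqref{eq:ellj}, and use the linear elliptic Schauder estimates inductively in $j$. We find that $\partial_t^jv(\cdot,t)$ and $\delta_h^\sigma\partial_t^jv(\cdot,t)$ are bounded in $C^{2,\alpha}$ for $j\le k-1$.

For $j=k$, equation \eqref{eq:ellj} says that $z=\partial_t^kv$ solves
\[
\beta'(v)z_t-F_{il}D_{il}z=g,
\]
where $g$ is $R_k$, up to sign, plus $d^p$ times a smooth function of $w,\dots,\partial_t^kw$. Thus $g$, $F_{il}$, and $z/d$ are H\"older continuous, and $\delta_h^\sigma g$ and $\delta_h^\sigma F_{il}$ are bounded. The scaling used for \eqref{eq:vt} and the interior parabolic Schauder estimates give
\[
\|D^2z\|+d^{p-1}|z_t|\le Cd^{\theta-1}
\]
for some $\theta>0$. This bound does not involve $\sigma$, so we fix $\theta$ once. For every admissible $\sigma$, the function $Z=\delta_h^\sigma z$ satisfies $|Z|\le Cd$ and
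\[
\beta'(v)Z_t-F_{il}D_{il}Z=\delta_h^\sigma g+(\delta_h^\sigma F_{il})D_{il}z^h-\big(\delta_h^\sigma\beta'(v)\big)z_t^h=O(d^{\theta-1}).
\]
By Lemma~\ref{lem:lin}, the second differences of $\partial_t^kw$ in $t$ are $O(|h|^{\sigma+\alpha_k})$, with $\alpha_k>0$ independent of $\sigma$. For $\sigma$ close to $s^*-k$, this contradicts the definition of $s^*$. Hence $s^*=\infty$, and the argument above shows that every $\partial_t^jv(\cdot,t)$ is $C^{2,\alpha}$.

\emph{Regularity in space.} Suppose that all $\partial_t^jv(\cdot,t)$ belong to $C^s$, where $s>2$ is not an integer. Then all $\partial_t^jw(\cdot,t)$ belong to $C^{s-1}$. So $d^p\partial_t^{j+1}(w^p)\in C^{s'}$, where $s'=\min\{p,s-1\}$ if $p\notin\mathbb N$ and $s'=s-1$ if $p\in\mathbb N$. By Theorem~\ref{thm:EK}(ii), \eqref{eq:ellj}, and induction on $j$, all $\partial_t^jv(\cdot,t)$ belong to $C^{2+s'}$, locally uniformly in $t$. Iteration proves (ii).
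\end{proof}

\section{The Cauchy--Dirichlet Problem}\label{sec:CD}
We first prove existence and three lemmas valid for both types of equation, and then treat the degenerate and singular cases separately.

\begin{lemma}[Existence]\label{lem:exist}
Let $\partial\Omega\in C^2$, let $F$ satisfy \textup{(F1)} and \textup{(F2)}, and let $v_0\in C(\overline\Omega)$ be nonnegative and vanish on $\partial\Omega$. Then \eqref{eq:main} has a nonnegative solution $v\in C(\overline\Omega\times[0,\infty))$.
\end{lemma}

\begin{proof}
Add $1/j$ to the initial and boundary data. The equation is uniformly parabolic for values in $[1/j,\max v_0+1]$, so the new problem has a classical solution $v_j$ with values in this interval; see \cite[Chapter XIV]{Lie96}. By Lemma~\ref{lem:int}, the $v_j$ are equicontinuous in the interior. At lateral points they are controlled by the usual stationary exterior ball barriers, which do not depend on $\beta$. At an initial point $(x_0,0)$ we use
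\[
v_0(x_0)+\ep+L|x-x_0|^2+L't\quad\text{and}\quad(v_0(x_0)-\ep)\,e^{-L't}\big(1-r^{-2}|x-x_0|^2\big)_+^2
\]
as upper and lower barriers for $t\le1/L'$. Here $r$ is small, $L'\gg L\gg1$, and the second barrier is needed only if $v_0(x_0)>\ep$. A subsequence therefore converges locally uniformly in $\overline\Omega\times[0,\infty)$, and the limit is a solution by Remark~\ref{rmk:class}.
\end{proof}

From now on $v$ is a global solution and $M(t)=\max v(\cdot,t)$. Comparison with $M(t_0)+\ep(1+t-t_0)$ shows that $M$ is nonincreasing. By Theorem~\ref{thm:A} and Lemma~\ref{lem:int}, $w$ is continuous in $\overline\Omega\times(0,\infty)$. A ball $B_r(x)$ is \emph{admissible} if $B_{2r}(x)\subset\Omega$.

\begin{lemma}[Expansion of positivity]\label{lem:exp}
There are universal $\tau>0$ and $\ep\in(0,1)$ with the following property. If $v(\cdot,t_0)\ge h>0$ on an admissible ball $B_r(x_0)$ and $t_1=t_0+\tau h^{p-1}r^2$, then
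\[
v(x,t_1)\ge\ep h\big(2-|x-x_0|/r\big)\ \text{ in }B_{2r}(x_0),\qquad v\ge\ep h\ \text{ in }B_{r/2}(x_0)\times[t_0,t_1].
\]
\end{lemma}

\begin{proof}
We may assume that $h=r=1$ and $(x_0,t_0)=(0,0)$. Let $K=8n\Lambda/\lambda$. Choose $b>0$ so small that the solution of
\[
\Phi'=b+b\Phi^p+K\Phi,\qquad\Phi(0)=0
\]
satisfies $\Phi\le1/2$ on $[0,1]$. Let $\mu=\lambda b/2$. For $0\le s\le1/\mu$, put
\[
t=\int_0^se^{-L(p-1)\sigma}d\sigma,\qquad R=1+\mu s,\qquad\rho=|x|/R,\qquad\zeta=1-\rho^2,\qquad\varphi=e^{-Ls}\Phi(\zeta).
\]
Then $\zeta_s\le\lambda b\rho^2$, $|D\zeta|^2\ge\rho^2$, and $\Phi''=(b\beta'(\Phi)+K)\Phi'$. Hence, for $\rho<1$,
\[
e^{Ls}\big(\partial_t\beta(\varphi)-\Mm(D^2\varphi)\big)\le-Lp\,\Phi^p+(2n\Lambda-\lambda K\rho^2)\Phi' .
\]
This is negative for $\rho\ge1/2$. It is also negative for $\rho\le1/2$ if $L$ is large.

Initially $\varphi<v$ on $\{\rho\le1\}$. A first contact at some $s<1/\mu$ is impossible where $\rho<1$, by Definition~\ref{def:sol}(a). It is impossible where $\rho=1$ by Definition~\ref{def:sol}(b), because we would have $v\ge be^{-L/\mu}\zeta^+$ up to that time. Therefore $v\ge be^{-L/\mu}\zeta$ for $0\le s\le1/\mu$, which gives both claims.
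\end{proof}

Define $N$ by $(9/8)^N=2/\ep$, using a single $\ep$ for all $p\in[1,2]$. We will often assume that
\begin{equation}\label{eq:range}
p\le1+1/N .
\end{equation}
Fix $r_\Omega\le1$ so small that $\partial\Omega$ has a tubular neighborhood of width $4r_\Omega$.

\begin{lemma}\label{lem:chain}
Suppose that $v(\cdot,t_0)\ge h>0$ on an admissible ball $B_r(x_0)$ with $r\le r_\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume \eqref{eq:range}. Let $r\le R\le r_\Omega$ and $h'=h(r/R)^N$. Then $v\ge ch'$ on an admissible ball of radius in $[R,9R/8]$, centered within $CR$ of $x_0$, at some time in $[t_0,t_0+C(h')^{p-1}R^2]$.
\item For every $x\in\overline\Omega$ with $|x-x_0|\le Lr$, there is $s\in(0,C]$, independent of $v$, $h$, and $t_0$, such that $w(x,t_0+sh^{p-1}r^2)\ge ch$. Here $c$ and $C$ depend also on $L$ and $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
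(i) The ball $B_{3r/2}(x_0)$ contains an admissible ball of radius $9r/8$: if necessary, move the center by $r/4$ along the inner normal. By Lemma~\ref{lem:exp}, $v\ge(9/8)^{-N}h$ on that ball after a time $\tau h^{p-1}r^2$. Now iterate. By \eqref{eq:range}, the time steps grow at least by the factor $9/8$, so their sum is comparable to the last one.

(ii) Since $\Omega$ is a $C^2$ domain, there is a chain of boundedly many admissible balls starting from $B_r(x_0)$, with radii comparable to $r$, each contained in the $3/2$-dilate of the previous one. We can arrange that the last ball is centered at $x$, or that its double is tangent to $\partial\Omega$ at the boundary point nearest to $x$ and $x$ lies on the corresponding radius. Apply Lemma~\ref{lem:exp} along the chain.
\end{proof}

\begin{lemma}[Harnack inequality up to the boundary]\label{lem:harnack}
Assume \eqref{eq:range}. Let $h=v(x_0,t_0)>0$, $0<r\le r_\Omega$, $0<\eta\le1$, and $t_0>\eta h^{p-1}r^2$. Then $v\ge c\eta^{N/2}h$ on an admissible ball of radius in $[r/2,r]$, centered within $Cr$ of $x_0$, at a time $t_2$ with
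\[
-\eta\le\frac{t_2-t_0}{h^{p-1}r^2}\le C\eta^{N(p-1)/2}.
\]
The constants depend on $\Omega$ but not on $\eta$.
\end{lemma}

\begin{proof}
Normalize $h=r=1$ and $(x_0,t_0)=(0,0)$. Let $E_s=(\overline\Omega\cap\overline{B_s})\times[-\eta s,0]$, and let $s_0<1$ maximize $(1-s)^{2N}\max_{E_s}v$ over $[0,1]$. Put $\sigma=(1-s_0)/2$ and $H=\max_{E_{s_0}}v=v(x_1,t_1)$. Then
\[
H\ge(2\sigma)^{-2N}\ge1\qquad\text{and}\qquad v\le4^NH\ \text{ in }E_{s_0+\sigma}.
\]
Let $\varrho=\sigma\sqrt\eta\,H^{-(p-1)_+/2}$. The cylinder $(\Omega\cap B_\varrho(x_1))\times[t_1-H^{p-1}\varrho^2,t_1]$ lies in $E_{s_0+\sigma}$. After rescaling, Lemmas~\ref{lem:lip}(i) and~\ref{lem:int} show that $B_{c\varrho}(x_1)$ is admissible and that $v(\cdot,t_1)\ge H/2$ on it. By \eqref{eq:range},
\[
H\varrho^N\ge\eta^{N/2}\sigma^NH^{1/2}\ge2^{-N}\eta^{N/2}.
\]
We conclude by Lemma~\ref{lem:chain}(i), with initial height $2^{-N-1}\eta^{N/2}\varrho^{-N}$ and $R=1/2$.
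\end{proof}

\subsection{Degenerate equations}
Here $p<1$, so \eqref{eq:range} holds.

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(ii)}]
Suppose that $w(x,t_0)>0$, where $x\in\overline\Omega$ and $t_0>0$. For every small $r$, we have $v(\cdot,t_0)\ge cr$ on an admissible ball of radius $r$ centered within $2r$ of $x$. Apply Lemma~\ref{lem:chain}(ii) with all $h\in(0,cr]$. Since $p<1$, this gives $w(x,t)>0$ for all $t\ge t_0+Cr^{1+p}$, and we let $r\to0$. Thus $\{t>0:w(x,t)>0\}$ has the form $(t^*(x),\infty)$. Lemma~\ref{lem:chain}(ii), applied to a ball on which $v(\cdot,0)$ is positive, shows that $t^*$ is bounded.

Let $y\in\partial\Omega$, $0<t<t^*(y)$, $r=|x-y|\le r_\Omega$, and $h=v(x,t)>0$. If $h^{p-1}r^2<t$, then Lemma~\ref{lem:harnack} with $\eta=1$ and Lemma~\ref{lem:chain}(ii) give $t^*(y)\le t+Ch^{p-1}r^2$. In all cases, therefore, $h^{p-1}r^2\ge c\min\{t,t^*(y)-t\}$. This is the stated estimate, since $1/(1-p)=m/(m-1)$.
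\end{proof}

\subsection{Singular equations}
Here $p>1$.

\begin{proof}[Proof of Theorem~\ref{thm:C}\textup{(i)}]
Suppose that $M(t_0)>0$ with $t_0>0$. Then $v\ge h_0$ on $B_r(x_0)\times[t_0-\sigma,t_0]$ for some admissible ball and some $h_0,\sigma>0$. Since $p>1$, we can choose $h\le h_0$ so that the times $sh^{p-1}r^2$ in Lemma~\ref{lem:chain}(ii) are at most $\sigma$ for all $x\in\overline\Omega$. Starting the chain for $x$ at time $t_0-sh^{p-1}r^2$, we get $w(x,t_0)\ge ch$.

If $\Omega\subset B_{R/2}$ and $c_1>0$ is small, then $c_1(T_1-t)^{1/(p-1)}(R^2-|x|^2)$ is a positive strict supersolution for $\Mp$ when $t<T_1$. Comparison with it shows that $T=\sup\{t:M(t)>0\}$ is finite and that
\begin{equation}\label{eq:low}
T-t\le CM(t)^{p-1}.\qedhere
\end{equation}
\end{proof}

For $t<T$ we define the normalized solution
\[
v^{(t)}(x,s)=M(t)^{-1}v\big(x,\,t+M(t)^{p-1}s\big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(i)}]
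Let $m_*=N/(N+1)$, so that \eqref{eq:range} holds. For $t$ close to $T$, apply Lemma~\ref{lem:harnack} at a maximum point of $v(\cdot,t)$, with $r=r_\Omega$. Then apply Lemma~\ref{lem:exp} to the resulting ball. Since $v$ is still positive at the end of this step,
\[
T-t\ge\big(c\,\eta^{N(p-1)/2}-\eta\big)M(t)^{p-1}r_\Omega^2 .
\]
As $N(p-1)/2\le1/2$, the first factor is positive for small $\eta$. Together with \eqref{eq:low}, this shows that $M(t)^{p-1}$ is comparable to $T-t$.

Consequently $v^{(t)}\le C$ for $-1\le s\le0$. By Theorem~\ref{thm:A} and Lemma~\ref{lem:int}, $v^{(t)}(\cdot,0)\le Cd$, and $v^{(t)}\ge1/2$ on $B\times[-c,0]$ for an admissible ball $B$ of radius $c$. The first paragraph of the previous proof then gives $v^{(t)}(\cdot,0)\ge cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textup{(ii)}]
In this proof $p-1$ is small, and the constants depend only on $n$, $\lambda$, $\Lambda$, and $\Omega$. By (F3), $v^{(t)}$ solves the same equation as $v$.

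\emph{Step 1: for all $t$ close to $T$,}
\begin{equation}\label{eq:unif}
cd\le v^{(t)}\le Cd,\qquad|\partial_sv^{(t)}|\le Cd\qquad\text{in }\Omega\times[-1,3].
\end{equation}
Let $t_0$ be close to $T$. By Lemma~\ref{lem:harnack}, $v^{(t_0)}\ge c$ on an admissible ball of radius comparable to $r_\Omega$, at some time in $[-1,C_1]$. We take $C_1\ge1$ large enough to bound also the times in Lemma~\ref{lem:chain}(ii) for the half ball and heights $h\le1$.

Apply Lemma~\ref{lem:exp} repeatedly to this ball. Each step multiplies the height $h$ by $\ep$, and it lasts at least $c$ as long as $h^{p-1}\ge1/2$. If $p-1$ is small, boundedly many steps give $v^{(t_0)}\ge c$ on the half ball for $C_1\le s\le2C_1+6$. Lemmas~\ref{lem:chain}(ii) and~\ref{lem:lip}(i) then yield
\[
cd\le v^{(t_0)}\le Cd\qquad\text{for }2C_1\le s\le2C_1+6 .
\]
By the intermediate value theorem, every $t$ close to $T$ equals $t_0+(2C_1+2)M(t_0)^{p-1}$ for such a $t_0$. Then $cM(t_0)\le M(t)\le M(t_0)$, so $v^{(t)}$ is comparable to $d$ for $-2\le s\le4$. Lemma~\ref{lem:vt} gives the bound on $\partial_sv^{(t)}$.

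\emph{Step 2: contraction.} Let $\mathsf d(f,g)=\osc_\Omega\log(f/g)$. Let $v_1,v_2$ be solutions satisfying \eqref{eq:unif} with $\max v_i(\cdot,0)=1$. We claim that
\begin{equation}\label{eq:contr}
\mathsf d\big(v_1(\cdot,1),v_2(\cdot,1)\big)\le(1-c)\,\mathsf d\big(v_1(\cdot,0),v_2(\cdot,0)\big).
\end{equation}
Let $a$ and $b$ be the infimum and supremum of $v_1/v_2$ at $s=0$, so that $c\le a\le1\le b\le C$. The functions
\[
\underline v=a\,v_2(x,a^{1-p}s),\qquad\overline v=b\,v_2(x,b^{1-p}s)
\]
are solutions. For $0\le s\le1$, \eqref{eq:unif} gives
\begin{equation}\label{eq:err}
|\underline v-av_2|+|\overline v-bv_2|\le C(p-1)(b-a)d .
\end{equation}
By \eqref{eq:unif} again, each of $z_1=v_1-\underline v$ and $z_2=\overline v-v_1$ solves an equation
\[
z_s=d^{1-p}a_{ij}D_{ij}z+\tilde c\,z,
\]
with $(a_{ij})$ uniformly elliptic and $|\tilde c|\le C$. The maximum principle gives $z_1,z_2\ge0$.

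By \eqref{eq:err}, $z_1+z_2\ge c(b-a)d$. So one of the $z_i$ is at least $c(b-a)$ on half of a fixed interior cylinder with $1/4\le s\le1/2$. Theorem~\ref{thm:KS}(i) and Lemma~\ref{lem:hopf}, applied to $e^{Cs}z_i$, give $z_i(\cdot,1)\ge c(b-a)d$. Using \eqref{eq:err} once more, we obtain
\[
\mathsf d\big(v_1(\cdot,1),v_2(\cdot,1)\big)\le\log(b/a)-\big(c-C(p-1)\big)(b-a).
\]
Since $b-a\ge c\log(b/a)$, this proves \eqref{eq:contr} when $p-1$ is small.

\emph{Step 3: conclusion.} Fix $k$. Every $t$ close enough to $T$ is the $k$-th iterate, under $t\mapsto t+M(t)^{p-1}$, of a time from which on \eqref{eq:unif} holds. By \eqref{eq:contr}, any two normalized profiles $v(\cdot,t)/M(t)$ taken close enough to extinction are within $\mathsf d$-distance $C(1-c)^k$, even if they come from different solutions. Since both have maximum $1$, this distance bounds the logarithm of their ratio. Hence $v(\cdot,t)/M(t)$ converges in relative error to a function $W_0$ that does not depend on $v$. By Lemma~\ref{lem:vt}, it also converges in $C^2(\overline\Omega)$.

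Every limit of $v^{(t)}$ as $t\to T$ is therefore a classical solution of the form $\mu(s)W_0(x)$, with $\mu(0)=1$. Thus $-F(D^2W_0)=\ell W_0^p$ with $\ell=-p\mu'(0)$. The constant $\ell$ is determined by $W_0$ and is positive by the maximum principle. For fixed $x\in\Omega$, it follows that
\[
\partial_t\big(v(x,t)^{p-1}\big)\to-\tfrac{p-1}p\,\ell\,W_0(x)^{p-1}\qquad\text{as }t\to T .
\]
Integrating, we get $M(t)^{p-1}/(T-t)\to(1-m)\ell$. This proves the convergence, with $W=((1-m)\ell)^{1/(p-1)}W_0$. Every positive solution $\widetilde W$ of the elliptic problem gives the global solution $(1-t)_+^{1/(p-1)}\widetilde W$, so $\widetilde W=W$.
\end{proof}

\section{Rotating Solutions}\label{sec:rot}
We prove Theorem~\ref{thm:E}. Fix $p>1$.

\subsection{The operator and the reduced equation}
Let $e=e_3\in\R^3$, and let $|M|$ denote the Frobenius norm. Define
\[
P(M)=\det(e,Me,M^2e),\qquad Q(M)=(e\times Me)\cdot M(e\times Me),
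\]
\[
G(M)=\frac{P(M)Q(M)}{|M|^5},\qquad F(M)=\operatorname{tr}M+\eta|M|+\ep G(M).
\]
Then $F$ satisfies (F3), is smooth away from $0$, and is invariant under rotations about $e$. Its ellipticity constants tend to $1$ as $\eta,\ep\to0$. It is convex when $0\le\ep\le c_0\eta$, for a fixed small $c_0$. Indeed, at a unit matrix $M$ the Hessians of $|M|$ and $G$ both annihilate $M$, and the first is the identity on $M^\perp$.

In cylindrical coordinates $(r,\theta,x_3)$, let $y=(r-1/\kappa,\,x_3)$ and $\Omega=\{|y|<1\}$, where $\kappa>0$ is small. Consider functions $W(y,z)$ that are $2\pi$-periodic in $z=j\theta$, where $j\in\mathbb N$. Put $k=j\kappa$ and $J=1+\kappa y_1$. In the frame $(e_r,e_\theta,e_3)$, the Hessian $H=H[W]$ has entries
\begin{gather*}
H_{rr}=W_{11},\qquad H_{r3}=W_{12},\qquad H_{33}=W_{22},\\
H_{r\theta}=k\,\partial_1(W_z/J),\qquad H_{\theta3}=kW_{2z}/J,\qquad H_{\theta\theta}=k^2W_{zz}/J^2+\kappa W_1/J ,
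\end{gather*}
where the subscripts $1,2$ denote derivatives in $y$. These formulas make sense for all real $k$ and all $\kappa$ near $0$. Moreover,
\begin{equation}\label{eq:PQ}
\begin{aligned}
P(H)&=H_{r\theta}(H_{r3}^2-H_{\theta3}^2)+(H_{\theta\theta}-H_{rr})H_{r3}H_{\theta3},\\
Q(H)&=H_{\theta\theta}H_{r3}^2-2H_{r\theta}H_{r3}H_{\theta3}+H_{rr}H_{\theta3}^2 .
\end{aligned}
\end{equation}
A direct computation shows that
\begin{equation}\label{eq:ansatz}
v=\big(\tfrac{p-1}p(T-t)\big)^{\frac1{p-1}}\,W\big(y,\ z+\tfrac{p}{p-1}\,c\log(T-t)\big)
\end{equation}
solves $\partial_t v^p=F(D^2v)$ if and only if
\begin{equation}\label{eq:red}
\mathcal F(W)\coloneqq F(H[W])+W^p+c\,\partial_z(W^p)=0 .
\end{equation}
We need a positive solution of \eqref{eq:red} that vanishes for $|y|=1$ and depends on $z$, with $c\ne0$ and $k/\kappa\in\mathbb N$.

Let $U$ be the positive solution of $\Delta U+U^p=0$ in the unit disc with zero boundary values. It is radial, decreasing, and nondegenerate, with Morse index one \cite{Lin94,DGP99}. That is, $\Delta+pU^{p-1}$ has first Dirichlet eigenvalue $k_0^2>0$, and all its other eigenvalues are negative. Let $\phi>0$ be the first eigenfunction, which is radial. With $\rho=|y|$ and $\xi=y/\rho$, write
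\[
D^2U=A\,\xi\otimes\xi+B\,I,\qquad B=U'/\rho,\qquad A=\rho B' .
\]

\begin{lemma}\label{lem:signs}
We have $B<0$ on $[0,1]$, and $A>0$ and $\phi'<0$ on $(0,1]$.
\end{lemma}

\begin{proof}
The function $-2B(\rho)$ is the mean of $U^p$ over the disc of radius $\rho$. It is positive and has negative derivative, which gives the first two claims. Next, $(\rho\phi')'=\rho(k_0^2-pU^{p-1})\phi$ changes sign at most once, from negative to positive. Since $\rho\phi'$ vanishes at $0$ and is negative at $1$, it is negative on $(0,1]$.
\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Fix $\alpha<\min\{1,p-1\}$. Let $X$ be the space of $C^{2,\alpha}$ functions on $\{|y|\le1\}\times\R/2\pi\mathbb Z$ that vanish for $|y|=1$. By Lemma~\ref{lem:signs}, $D^2U$ never vanishes. Division by $1-|y|^2$ maps $X$ boundedly into $C^{1,\alpha}$ and sends $U$ to a positive function. Hence $\mathcal F$ is a smooth map from a neighborhood of $U$ in $X$ to $C^\alpha$, and it depends smoothly on $(k,c,\kappa,\eta,\ep)$.

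\emph{Step 1: bifurcation.} By \eqref{eq:PQ}, $P(H[W])=0$ when $W$ is independent of $z$. Since $U$ is nondegenerate, the implicit function theorem gives $z$-independent solutions $U_{\kappa,\eta}$ of \eqref{eq:red} near $U$. They do not depend on $k$, $c$, or $\ep$.

The operator $\mathcal L=\Delta_y+k_0^2\partial_z^2+pU^{p-1}:X\to C^\alpha$ has kernel spanned by $\phi\cos z$ and $\phi\sin z$. Its range is the $L^2$-orthogonal complement of the kernel. For $\psi\in X$ orthogonal to the kernel, consider the equation
\begin{equation}\label{eq:CR}
\delta^{-1}\mathcal F\big(U_{\kappa,\eta}+\delta(\phi\cos z+\psi)\big)=0 .
\end{equation}
Its left side extends smoothly to $\delta=0$. It vanishes when $\delta=\kappa=\eta=\ep=0$ and $(\psi,k,c)=(0,k_0,0)$. Its derivative in $(\psi,k,c)$ at that point is
\begin{equation}\label{eq:der}
(\dot\psi,\dot k,\dot c)\longmapsto\mathcal L\dot\psi-2k_0\dot k\,\phi\cos z-\dot c\,pU^{p-1}\phi\sin z,
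\end{equation}
which is an isomorphism. So \eqref{eq:CR} determines $(\psi,k,c)$, locally uniquely, as smooth functions of $(\delta,\kappa,\eta,\ep)$. When $\ep=0$, the equation is invariant under $(z,c)\mapsto(-z,-c)$, and uniqueness gives $c=0$.

\emph{Step 2: the speed is nonzero.} Let $\delta=0$ and $Z=\phi\cos z+\psi$. The only term of \eqref{eq:CR} that involves $\ep$ is $\ep\,DG(H[U_{\kappa,\eta}])\,H[Z]$. At $H=H[U_{\kappa,\eta}]$ we have $P=0$ and $Q=H_{\theta\theta}H_{r3}^2$, and $H_{\theta\theta}$ contains the factor $\kappa$. So this term equals $\ep\kappa\,\mathcal BZ$, where the linear operator $\mathcal B$ depends smoothly on $(\kappa,\eta,k)$. We may therefore regard $\ep'=\ep\kappa$ as an independent parameter. Then $c$ is a smooth function of $(\kappa,\eta,\ep')$ that vanishes for $\ep'=0$.

At $\kappa=\eta=0$ and $k=k_0$, \eqref{eq:PQ} gives
\[
\mathcal BZ=k_0\,\frac{U_1U_{12}^3}{|D^2U|^5}\,\big(U_{12}Z_{1z}-U_{11}Z_{2z}\big).
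\]
We have $U_1=\rho B\xi_1$, $U_{12}=A\xi_1\xi_2$, and $U_{12}\phi_1-U_{11}\phi_2=-B\phi'\xi_2$. Hence
\[
\mathcal B(\phi\cos z)=k_0\,\frac{\rho A^3B^2\phi'\,\xi_1^4\xi_2^4}{|D^2U|^5}\,\sin z .
\]
Differentiate the equation in $\ep'$ at $\kappa=\eta=\ep'=0$, use \eqref{eq:der}, and test with $\phi\sin z$. By Lemma~\ref{lem:signs},
\[
p\,\partial_{\ep'}c\int U^{p-1}\phi^2\,dy=k_0\int\frac{\rho A^3B^2\phi\phi'\,\xi_1^4\xi_2^4}{|D^2U|^5}\,dy<0 .
\]
Fix $\eta>0$ as small as we wish, and let $\ep=c_0\eta$. Then there is $\kappa_0>0$ such that $c\ne0$ for $\delta=0$ and all $\kappa\in(0,\kappa_0]$.

\emph{Step 3: closing the torus.} For $\delta=0$, we have $k/\kappa\to\infty$ as $\kappa\to0$. Choose $\kappa_1\in(0,\kappa_0)$ so that $k/\kappa$ varies by more than $2$ on $[\kappa_1,\kappa_0]$. For small $\delta>0$, we still have $c\ne0$ on this interval, and $k/\kappa$ takes a positive integer value $j$ at some $\kappa$ in it.

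For these parameters, $W=U_{\kappa,\eta}+\delta(\phi\cos z+\psi)$ is a $C^{2,\alpha}$ function on the torus $\overline\Omega$. It is comparable to $d$, because it is close to $U$ in $X$. It is not axially symmetric, because its component along $\phi\cos z$ is $\delta\ne0$. So \eqref{eq:ansatz} is the required solution, with $\omega=pc/((p-1)j)$.
\end{proof}

\end{document}
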